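# Crossover operator in $O(N)$ $\phi^4$ theory at $O(1/N^3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent $\eta_c$ of the traceless bilinear operator, which fixes the crossover exponent through $\phi_c=(2-\eta_c)\nu$, is computed at $O(1/N^3)$ in $O(N)$ $\phi^4$ theory for arbitrary dimension $2<d<4$. The result is expressed through the known large $N$ series for $\eta$ and $\nu$ and three explicit functions of $d$. It reproduces the four loop expansion about four dimensions and the three loop expansion about two. In three dimensions the new term is $-5.49/N^3$.

&nbsp;

The large $N$ expansion gives the exponents of the Wilson-Fisher fixed point [1] as functions of the dimension $d$, so each coefficient contains infinitely many orders of perturbation theory. In $O(N)$ $\phi^4$ theory $\nu$ is known at $O(1/N^2)$ [2] and $\eta$ at $O(1/N^3)$ [3]. The response to a quadratic anisotropy is governed by the operator
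$$T^{ab}=\phi^a\phi^b-\frac{\delta^{ab}}{N}\phi^c\phi^c ,\tag{1}$$
whose dimension $\Delta_T$ is related to the crossover exponent by
$$\Delta_T=d-2+\eta_c,\qquad \eta_c=\eta+\eta_{\cal O},\qquad \phi_c=(2-\eta_c)\nu .\tag{2}$$
The $O(1/N)$ term was found in [4] and the $O(1/N^2)$ term by Gracey [5]. The latter is also contained in earlier work of Derkachov and Manashov on tensors of any rank [6]. Operators with spin have been treated to the same order [6,7,8], and $\eta_c$ is known to six loops near four dimensions [9]. At $O(1/N^3)$, large charge methods fix only the highest powers of the rank [10]. We know of no published third order result for (1); see [11,12].

In this letter we compute $\eta_c$, and hence $\phi_c/\nu$, at $O(1/N^3)$ for arbitrary $d$. The exponent $\phi_c$ itself would also need $\nu$ at this order, which we do not obtain.

We use the conformal skeleton expansion [13,3] of the theory with interaction $\frac12\sigma\phi^2$. Power divergences are removed by analytic continuation, and $d=3$ is reached as a limit. The unknown amplitude of the $\sigma$ exchange is eliminated by current conservation, a device also used in the analytic bootstrap [8]. This leaves the one-rung graph to second order in the anomalous dimensions, the crossed ladder to first order, and ten new graphs at leading order.

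We begin with notation. Put $d=2\mu$, $\lambda=\mu-1$ and $\epsilon=2-\mu$, which is not assumed small. Also put $\Gamma_\lambda=\Gamma(\lambda)$, $a(x)=\Gamma(\mu-x)/\Gamma(x)$ and $R_1=\psi'(\lambda)-\psi'(1)$. With measure $d^dx/\pi^\mu$ and Fourier kernel $e^{2ikx}$, a line $(k^2)^{-n}$ of momentum index $n$ corresponds to $a(n)/(x^2)^{\mu-n}$.

The fields have dimensions $\Delta=\lambda+\eta/2$ and $\Delta_\sigma=d-1/\nu=2-\eta-\chi$, and propagators $(k^2)^{\Delta-\mu}$ and $-z(k^2)^{\Delta_\sigma-\mu}$. At leading order [2]
$$\eta=\frac{2\epsilon t}{\mu},\quad \chi=2(4\lambda-1)t,\quad z=\Gamma(\mu)t,\quad t=\frac{2\varrho}{\lambda\Gamma_\lambda^4N},\quad \varrho=\frac{\Gamma_\lambda\Gamma(2\lambda)}{\Gamma(\epsilon)} .\tag{3}$$
The propagators are then $G=\Gamma_\lambda/(x^2)^\lambda$ and $D=g\epsilon/x^4$, with $g=\lambda t$.

The full vertex for legs with $\Delta_1+\Delta_2+\Delta_3=2\mu+2u$ is
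$$V=\frac1{a(\mu-u)}\prod_{i=1}^3\frac{1}{a(\Delta_i-u)\,(x_{jl}^2)^{\Delta_i-u}},\qquad\{i,j,l\}=\{1,2,3\},\tag{4}$$
with its normalization absorbed in $z$. We call $u$ the defect. The physical value is $u=-\chi/2$, and $V$ is pointlike at $u=0$. In a chain of lines the mean displacement is shared in proportion to the momentum indices. Hence, if leg $i$ carries no momentum, $V$ collapses to a line between the other two legs, with
$$V\to\frac{a(\Delta_i)}{a(\Delta_i-u)}(k^2)^{-u},\qquad x_i\to x_j+\frac{\mu-\Delta_l+u}{\Delta_i}(x_l-x_j).\tag{5}$$

At zero momentum transfer, the irreducible vertex of a non-singlet bilinear of spin $s$ is $(k\cdot e)^s(k^2)^\kappa$, with $e$ a fixed vector. It solves a homogeneous Bethe-Salpeter equation in which the operator lies on the open $\phi$ line. The eigenvalue of the kernel has a pole at $\kappa=0$, and we write it as $F_s(\kappa)/\kappa$. For $T^{ab}$ one has $\kappa=\eta_{\cal O}/2$, while the Ward identity gives $\kappa=-\eta/2$ for the $O(N)$ current. So
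$$\eta_{\cal O}/2=F_0(\eta_{\cal O}/2),\qquad -\eta/2=F_1(-\eta/2).\tag{6}$$
Let $F_s^{(j)}$ be the contribution of the skeletons of order $1/N^j$. Since skeletons have no subdivergences, it is analytic in $\kappa$ and in the dimensions of the lines.

Number the vertices of the open line $1,\dots,n$ and let the operator lie between $i$ and $i+1$. Put $\xi=x_{i+1}-x_i$ and $X=x_n-x_1$. Then $F_s(0)$ is minus the coefficient of the logarithmic divergence. If the line carrying the operator has momentum index $n_0$, passing from $s=0$ to $s=1$ multiplies the integrand by $(\mu-n_0)\,\xi\cdot X/(\mu\xi^2)$.

Consider first the one-rung graph, with outer and inner $\phi$ lines of dimensions $\Delta'$ and $\Delta''$. From (5),
$$F_0^{(1)}(0)=\frac{z\,a(\Delta')^2}{\Gamma(\mu)\,a(\Delta'-u)^2},\qquad \frac{F_1^{(1)}(0)}{F_0^{(1)}(0)}=\frac1\mu\left[\mu-\Delta_\sigma+\frac{2u(\mu-\Delta''+u)}{\Delta'}\right].\tag{7}$$
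To find the $\kappa$ dependence, give the two halves of the open line dimensions $\Delta_1$ and $\Delta_2$. The defects are $u_i=\Delta_i+b-\mu$, where $b=\Delta_\sigma/2$. Then
$$\begin{aligned}F_0^{(1)}&=\frac{z\,\Gamma(1-\kappa)}{\Gamma(\mu+\kappa)}\,\frac{a(\Delta_1+\Delta_2-\mu)}{a(\Delta_1+\Delta_2-\mu+\kappa)}\prod_{i=1}^2\frac{a(\Delta_i+\kappa)}{a(\mu-b+\kappa)},\\ r\equiv\frac{F_1^{(1)}}{F_0^{(1)}}&=1-\frac{b(\mu-b+\kappa)}{\mu+\kappa}\sum_{i=1}^2\frac1{\Delta_i+\kappa},\end{aligned}\tag{8}$$
up to relative corrections $O(u_1u_2\kappa)$.

Indeed, at $\kappa=0$ these formulas follow from (5). At $u_2=0$, the first vertex with its two internal propagators is a triangle of amplitude $a(b)a(\Delta_1-b)$. Its exponents are $\mu-b$ between the two $\phi$ points, $\mu-\Delta_1+b$ between the outer $\phi$ point and $\sigma$, and $u_1$ on the third side. A single chain integration then gives (8) exactly. By symmetry (8) holds on all three coordinate planes of $(u_1,u_2,\kappa)$, so the error is divisible by $u_1u_2\kappa$. It contributes at $O(1/N^4)$.

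Setting $\Delta_i=\Delta$ and $Z=F_0^{(1)}(0)$, we have to the required order
$$F_0^{(1)}=Zf(\kappa),\qquad f(\kappa)=\frac{\lambda(1-\eta)(\epsilon-\eta)\left[1+(\eta+\chi)\kappa R_1\right]}{(\lambda+\kappa)(1-\eta-\kappa)(\epsilon-\eta-\kappa)} .\tag{9}$$

The remaining graphs are evaluated by one method. A logarithmically divergent graph can be completed to a conformal vacuum graph by adding a vertex at infinity. The coefficient $\langle\dots\rangle$ of its divergence does not depend on which vertex is at infinity [14]. Send one vertex to infinity and another, the hub, to the origin. If the other vertices form a cycle, the rim, then the coefficient is a trace. We take it over the functions $Y_\ell(\hat x)/(x^2)^\beta$, as in the Gegenbauer technique [15].

Put $A=\beta-1+\ell/2$ and $B=\mu-\beta+\ell/2$. A spoke $(x^2)^{-j}$ shifts $(A,B)$ by $(j,-j)$. A rim line $(k^2)^{-n}$ supplies the factor
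$$h_n(A,B)=\frac{\Gamma(B)\Gamma(A+1-n)}{\Gamma(A+1)\Gamma(B+n)}\tag{10}$$
and then shifts $(A,B)$ by $(-n,n)$. In particular $h_1=1/(AB)$, and we write $h=h_\lambda$. The trace of a product $f$ of such factors is
$$[\![f]\!]=\sum_{\ell=0}^\infty\frac{(\ell+\lambda)(2\lambda)_\ell}{\lambda\,\ell!}\int\frac{dA}{2\pi i}\,f(A,B),\qquad A+B=\ell+\lambda .\tag{11}$$
Poles of factors in $A$ lie to the left of the contour, and poles of factors in $B$ to the right.

The only skeleton at $O(1/N^2)$ is the crossed ladder, with $\sigma$ lines $(13)(24)$. We need $\rho_s=F_s^{(2)}/F_s^{(1)}$ to first order in $\eta$, $u$ and $\kappa$. Close each kernel with two operator vertices joined by an operator line. Then $\rho_s$ is the ratio of two closed graphs, and it is symmetric under exchange of the two operator vertices.

Starting from $u=\kappa=0$ at fixed $\Delta$, make the following deformation. The outer and inner $\phi$ segments get dimensions $\Delta+u$ and $\Delta-u$, the $\sigma$ lines get $2\mu-2\Delta+u$, and the operator gets $2\Delta+2u+s$. The outer operator vertex stays pointlike. Sending it to infinity leaves the graphs at zero external momentum, times a common factor.

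The vertices $2$ and $3$ of the crossed ladder also stay pointlike. By (5) that graph becomes three parallel lines, with $F_0^{(2)}(0)=-z^2a(\Delta+u)^2/[\Gamma(\mu)a(2\Delta-\mu)]$ and $X\to\xi(3\Delta-2\mu-u)/(\Delta+u)$. The one-rung graph is given by (7) with defect $u/2$. To first order, therefore,
$$\rho_0=-\frac{z\,a(\Delta+u/2)^2}{a(2\Delta-\mu)},\qquad \frac{\rho_1}{\rho_0}=\frac{3\Delta-2\mu-u}{\Delta}.$$
The sum of this deformation and its mirror image is the physical configuration with $\kappa=2u=-\chi$. Doubling the variation gives
$$\rho_0=\frac{\lambda Z}{(\epsilon-\eta)(1-\eta)},\qquad \frac{\rho_1}{\rho_0}=1-\frac{\Delta_\sigma}{\Delta}\qquad(\kappa=-\chi).\tag{12}$$

It remains to find $\partial_\kappa\rho_s$, for which we may put $\eta=\chi=0$. The eigenvalue equation in coordinate space, multiplied by $(x_{14}^2)^\kappa$, is a logarithmic graph. Complete it with a vertex $v$, take $2$ as hub and send $3$ to infinity. The rim $1,v,4$ has two lines $(x^2)^{-\lambda-\kappa}$ and one line $(x^2)^\kappa$, and the spokes are $\lambda$, $1-\kappa$ and $2$. Hence
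$$F_0^{(2)}=\kappa g^2\epsilon^2\Gamma_\lambda^2\Gamma(\mu)\frac{a(\lambda+\kappa)^2}{a(\lambda-1+\kappa)}\,[\![\,h_{1-\kappa}(A,B)^2\,h_{\mu+\kappa}(A+1+\kappa,B-1-\kappa)\,]\!].\tag{13}$$
For $s=1$ there is a factor $(\lambda-1+\kappa)\,\xi\cdot X/[(\mu+\kappa)\xi^2]$. Since $2\xi\cdot X=x_{13}^2+x_{24}^2-x_{12}^2-x_{34}^2$, the ratio $\xi\cdot X/\xi^2$ acts as a dilatation on the two equal rim lines. It inserts $(A-B+\kappa)/(\lambda+\kappa)$.

The pole in $\kappa$ comes from a pinch at $\ell=0$, $A=-\epsilon$. Extracting that residue gives, to first order in $\kappa$,
$$F_0^{(2)}=\frac{\lambda Z^2}{\epsilon}\left[\gamma-\kappa S_0\right],\qquad F_1^{(2)}=\frac{\lambda Z^2(\lambda-1+\kappa)}{\epsilon(\mu+\kappa)(\lambda+\kappa)}\left[(\lambda-2+\kappa)\gamma-\kappa S_1\right],\tag{14}$$
where $\gamma^{-1}=(1-\kappa/\epsilon)^3(1-\kappa)^3(1+\kappa/\lambda)$ and
$$S_s=\epsilon^2\lambda^2\Gamma_\lambda^2\left[\!\!\left[\frac{(A-B)^s\,h}{A^2B^2(A+1)(B-1)}\right]\!\!\right]'.\tag{15}$$
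The prime means that the $\ell=0$ contour passes to the left of $A=-\epsilon$. We evaluate $S_s$ below.

We turn to the skeletons of order $1/N^3$. The open line costs $N^{-n/2}$, and a closed loop with $j$ legs costs $N^{1-j/2}$. Each side of the operator must carry at least two vertices, since otherwise the graph contains a correction to a vertex or propagator. So either $n=6$ with no loop, or $n=5$ with one triangle, or $n=4$ with a box or two triangles joined by a $\sigma$ line.

Discarding graphs with self-energy, vertex or operator-vertex subgraphs leaves graphs 1–6 of Table 1 and four more, all with $n=4$ and the operator on $(23)$. These are the exchange $(14)(23)$, graph 7, and the boxes with cyclic orders $1234$, $1243$ and $1324$, graphs 8–10. The multiplicities count reflections and the exchange of the two operator vertices.

At leading order $r=-\epsilon/\mu$, and inserting $T^{ab}$ multiplies $G(\xi)$ by $-\xi^2/\epsilon$. Only one combination of the two spins will be needed:
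$$E\equiv F_0^{(3)}-\frac{F_1^{(3)}}{r}=\frac1\epsilon\sum_{\rm graphs}\langle\,\Sigma\;\xi\cdot(\xi-X)\rangle\equiv\frac{g^3}{\lambda}\sum_{\rm graphs}{\cal E}.\tag{16}$$
Here $\Sigma$ is the integrand without the insertion.

The star-triangle rule gives
$$\int_xG(x_1-x)G(x-x_2)D(x-x_3)=-g\,G(x_{12})\frac{x_{12}^2}{x_{13}^2x_{23}^2}.\tag{17}$$
Repeated use of the rule shows that a closed triangle with its $\sigma$ lines equals $-2g^2\epsilon(2\lambda-1)/(x_{12}^2x_{23}^2x_{13}^2)$. Likewise the exchange $(13)(24)$ equals
$$-\frac{4g^3\epsilon^2(2\lambda-1)^2}{x_{13}^2\,x_{24}^4\,G(x_{24})}\int_x\frac{G(x-x_2)G(x-x_4)}{(x-x_1)^2(x-x_3)^2}.\tag{18}$$

For graphs 1–6, close the open line with $G(X)$ and call the resulting vacuum graph $U$. The completed graph is $U$ with a chord between the edges $(i,i+1)$ and $(n,1)$. The chord is $1/x^4$ for $s=0$. For $s=1$ it is $\partial_\mu\partial_\nu\ln x^2$, coupled to the current at both ends.

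Now put $x_i=0$ and $x_{i+1}=\infty$. For $s=0$ we apply (17) to one end of the chord. For $s=1$ we integrate both ends by parts. This shows that $\Gamma_\lambda^2\langle\Sigma\xi^2\rangle$ and $\Gamma_\lambda^2\langle\Sigma\,\xi\cdot X\rangle$ are obtained from $\langle U\rangle$ by the respective replacements
$$G(X)\to\int_x\frac{G(x_n-x)G(x-x_1)}{x^2},\qquad G(X)\to\frac{G(X)}{\lambda}\ln\frac{x_n^2}{x_1^2}.$$
Let $(A,B)$ label the function entering the rim line $1\to n$. The two replacements multiply the integrand of (11) by $1/(AB)$ and $(A-B)/(\lambda AB)$. Hence
$${\cal E}_j=\Gamma_\lambda^2\left[\!\!\left[\frac{(\lambda+B-A)\,h}{A^2B^2}\,{\cal R}_j\right]\!\!\right],\qquad j=1,\dots,6,\tag{19}$$
with ${\cal R}_j$ given in Table 1. In graphs 3 and 4, the vertex 5 or 3 respectively is first removed by (17). In graph 5 the roles of the two edges are exchanged.

| $j$ | $\sigma$ lines | operator | mult. | rim | ${\cal R}_j$ |
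|---|---|---|---|---|---|
| 1 | $(14)(25)(36)$ | $(34)$ | 1 | $G[2]G[0]D[\lambda]G[0]$ | $-\dfrac{\epsilon(A+\epsilon)(B-\epsilon)}{(A+1)^2(B-1)^2}$ |
| 2 | $(14)(25)(36)$ | $(23)$ | 2 | $G[0]G[2]G[0]D[\lambda]$ | $-\dfrac{\epsilon}{(A-1)(B+1)}$ |
| 3 | $(14)(26)(35)$ | $(34)$ | 2 | $G[1]D[\lambda]G[0]$ | $\dfrac{(A+\epsilon)(B-\epsilon)}{(A+1)(B-1)}$ |
| 4 | $(14)(26)(35)$ | $(45)$ | 2 | $G[0]D[\lambda-1]G[2]$ | $\dfrac{AB}{(A-1)(B+1)}$ |
| 5 | $(24)$, triangle $135$ | $(34)$ | 4 | $G[0]D[\lambda]G[1]$ | $2(2\lambda-1)$ |
| 6 | exchange $(13)(24)$ | $(23)$ | 1 | $G[2-\lambda]G[\lambda]H[\lambda]$ | $-\dfrac{4\epsilon(2\lambda-1)^2}{(A+\epsilon)(B-\epsilon)}$ |

Table 1. Third order graphs 1–6. Each rim line is followed by the exponent of the next spoke, and $H=1/x^2$.

In graphs 7–10, reflection symmetry turns the numerator of (16) into $-2\xi\cdot(x_2-x_1)$. We write $G_2=G*G$, and use the identity
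$$\int_x\frac{\nabla K\cdot\nabla K'}{x^2}=\int_x\left[\frac{2\epsilon KK'}{x^4}-\frac{K\Box K'+K'\Box K}{2x^2}\right].\tag{20}$$

For graph 7, take the integration point of (18) as hub, with the nonlocal factor $1/(x^4G)$ on $(14)$. The rim is $1,2,3,4$ with spokes $\lambda,1,1,\lambda$. The numerator turns the first two lines into $\nabla G_2\cdot\nabla G/(2\lambda)$, to which (20) applies.

For the boxes, let $j'$ be the loop vertex joined to $j$. Integrating over $1$ and $4$ gives $g^2/(x_{21'}^2x_{34'}^2)$. The numerator becomes $-\frac2\lambda\xi\cdot(x_2-x_{1'})$, or equivalently $-\frac2\lambda\xi\cdot(x_{4'}-x_3)$.

- In graph 8, integrate over $2'$ and take $3'$ as hub. The rim $1',2,3,4'$ is $x^{-4}[1]G[2]H[\lambda]G[\lambda-1]$, and (20) applies at vertex 2.
- In graph 9, integrate over $2'$ and $3'$, complete with $v$, take $1'$ as hub and send $4'$ to infinity. The three terms of $2\xi\cdot(x_2-x_{1'})=x_{31'}^2-\xi^2-x_{21'}^2$ give the rims $G_2[2]G[0]G[2]$, $G[2]G_2[1]G[1]$ and $G[1]G[1]G_2[2]$ on $v,2,3$.
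- In graph 10, integrate over $2'$, complete with $v$, take $2$ as hub and send $4'$ to infinity. The rim $3,3',1',v$ begins with $D[1]G[1]H$. For the three terms of $2\xi\cdot(x_{4'}-x_3)=x_{24'}^2-\xi^2-x_{34'}^2$ it ends with $[\lambda]G_2[\lambda]$, $[\lambda]G[\lambda-1]$ and $[\lambda-1]G[\lambda]$.

Put $R(A)=\Gamma(A+\epsilon)/\Gamma(A+\lambda)$ and ${\cal N}=\epsilon+AB+(A-1)(B+1)$. After shifts of $A$ at fixed $A+B$, the results are
$${\cal E}_7+{\cal E}_8+{\cal E}_{10}=2\varrho\left[\!\!\left[\frac{R(A)R(B)\,{\cal N}}{A^3B^3(A-1)(B+1)}\left(-2(2\lambda-1)-\frac{(A-\epsilon)(B+\epsilon)}{(A-1)(B+1)}+\frac{(A-\epsilon)(B+\epsilon)}{\epsilon}\right)\right]\!\!\right],\tag{21}$$
$${\cal E}_9=\frac{2\varrho}{\Gamma_\lambda^4}\left[\!\!\left[\frac1{A^2B^2(A+1)^2(B-1)^2}-\frac2{A^3B^3(A+1)(B-1)}\right]\!\!\right].\tag{22}$$
The three terms in (21) belong to graphs 7, 8 and 10 in that order. At $\ell=0$ one has ${\cal N}=2(A-1)B$, and the common factor $A-1$ is cancelled before the contour is chosen.

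We now reduce these sums. Let $\omega=e^{-\tau}$, $q=1-\omega$, $p=q/\omega$ and $m=(pq)^{-\lambda}$. Then $m=\sum_\ell(2\lambda)_\ell\,\omega^{\ell+\lambda}/\ell!$. So, after partial fractions of $(A+B)f$, each term of $\lambda[\![f]\!]$ is the integral over $\tau>0$ of $m$ times two inverse Laplace transforms.

Let $P_n$, $Q_n$ and $\Phi_n$ be the $n$-fold integrals from $\tau=0$ of $p^{\lambda-1}$, $q^{\lambda-1}$ and $(pq)^{\lambda-1}$. In $\Gamma_\lambda^2hf$, the partial fractions of $f$ have the images
$$\begin{aligned}&A^{-n}\to P_n, &&\tfrac1{A+1}\to\tfrac{\omega p^\lambda}{\lambda}, &&\tfrac1{(A+1)^2}\to\tfrac\omega\lambda\left(\tfrac{p^\lambda}\lambda-P_1\right), &&\tfrac1{A-1}\to p^\lambda+\tfrac{\epsilon P_1}\omega, &&\tfrac1{A+\epsilon}\to\omega^\epsilon Q_1,\\ &B^{-n}\to Q_n, &&\tfrac1{B-1}\to\tfrac{q^\lambda}{\lambda\omega}, &&\tfrac1{(B-1)^2}\to\tfrac1{\lambda\omega}\left(Q_1-\tfrac{q^\lambda}\lambda\right), &&\tfrac1{B+1}\to q^\lambda+\epsilon\omega Q_1, &&\tfrac1{B-\epsilon}\to\omega^{-\epsilon}P_1.\end{aligned}\tag{23}$$
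In $\Gamma(2\lambda-1)^2R(A)R(B)f$ the images are
$$A^{-n},B^{-n}\to\Phi_n,\qquad \tfrac1{A-1}\to\tfrac1\lambda\left(p\Phi_0+\tfrac{\epsilon\Phi_1}{\omega}\right),\qquad \tfrac1{B+1}\to\tfrac1\lambda\left(q\Phi_0+\epsilon\omega\Phi_1\right),\tag{24}$$
and the double poles follow by one more convolution. Factors $\omega^{\pm1}$ are removed by integrating by parts with
$$\epsilon\,m\,\omega=\lambda m+(mq)',\qquad \epsilon\,m/\omega=\lambda m+(mp)'.\tag{25}$$

Individual terms need cutoffs, which cancel in the sums. At large $\tau$, powers of $\omega$ are dropped. Boundary terms then arise from the piece $(-1/\epsilon)^n\omega^\epsilon$ of $P_n$ and $\Phi_n$, and from $Q_1\to\tau+\psi(1)-\psi(\lambda)$. When the $\ell=0$ contour must pass on the other side of a pole, as in (15) and graph 7, we displace $A+B$ by the inverse cutoff and subtract the residue.

Three functions remain after the reduction:
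$$\begin{aligned}{\cal W}&=\int_0^\infty d\tau\,m\,(P_2Q_1+P_1Q_2),\\ {\cal U}&=(2\lambda-1)^2\Gamma_\lambda^2\left[\!\!\left[\frac{(\lambda+B-A)\,h}{A^2B^2(A+\epsilon)(B-\epsilon)}\right]\!\!\right]\\&=\frac{(2\lambda-1)^2}{\epsilon^2}\left\{\frac1\lambda\int_0^\infty d\tau\,m\left[\omega^{-\epsilon}P_1(P_2-P_1)+\omega^\epsilon Q_1(Q_2+Q_1)\right]-{\cal W}\right\},\\ {\cal V}&=\frac{\lambda\varrho}2\left[\!\!\left[\frac{R(A)R(B)}{A^3B^3}\right]\!\!\right]=\frac{2\lambda-1}{c}\int_0^\infty d\tau\,m\,\Phi_2\Phi_3 ,\end{aligned}\tag{26}$$
where $c=\Phi_1(\infty)=\Gamma(2\lambda-1)R(0)$. The first integral and the two sums converge throughout $2<d<4$. The other two integrals converge for $d>3$.

For (15) and (19) we also need $\int p^{-\lambda}P_1\,d\tau=\psi'(\lambda)$ and $\int(q^{-\lambda}-1)Q_1\,d\tau=\psi'(1)$. Both follow by using the ratio of the two values of $p$, or of $q$, as a variable. For example, $(A+B)(\lambda+B-A)/(A^2B^2)$ has image $\lambda(P_2Q_1+P_1Q_2)+P_2Q_0-P_0Q_2$. One integration by parts then gives $\lambda{\cal W}+R_1/\lambda$. In this way
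$$\begin{aligned}{\cal E}_1&=-\epsilon\lambda(2+\epsilon){\cal W}+\frac{2-\epsilon^2}\lambda R_1+\frac{2\mu(1+\epsilon)}{\epsilon^2\lambda}, &{\cal E}_4&=-\frac2{\epsilon\lambda^2},\\ {\cal E}_2&=\epsilon(1+\epsilon){\cal W}-\frac\epsilon\lambda R_1-\frac2{\epsilon\lambda}, &{\cal E}_5&=2(2\lambda-1)\left({\cal W}+\frac{R_1}{\lambda^2}\right),\\ {\cal E}_3&=\epsilon^2{\cal W}+\frac{1+\lambda^2}{\lambda^2}R_1+\frac2{\epsilon^2\lambda}+\frac2{\lambda^2}, &{\cal E}_6&=-4\epsilon\,{\cal U},\\ S_0&=2+\frac2\epsilon+\epsilon R_1-\epsilon^2\lambda{\cal W}, &S_1&=-2-2\epsilon-\frac2\epsilon-\epsilon R_1 .\end{aligned}\tag{27}$$
Combining (12), (14) and (27) completes the crossed ladder:
$$\begin{aligned}\rho_0&=\frac{\lambda Z}{(\epsilon-\eta)(1-\eta)}\left[1+(\kappa+\chi)\,\epsilon\,(\epsilon\lambda{\cal W}-R_1)\right],\\ \rho_1&=\frac{\lambda Z}{(\epsilon-\eta)(1-\eta)}\left[1-\frac{\Delta_\sigma}\Delta+(\kappa+\chi)\frac\epsilon\lambda\left(R_1+\frac2\lambda\right)\right].\end{aligned}\tag{28}$$

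For (21), define
$$M_{ij}=\frac1{A^iB^j}+\frac1{A^jB^i},\qquad \Omega_{ij}=\frac1{(A-1)^iB^j}-\frac{(-1)^{i+j}}{(B+1)^iA^j},\qquad \Omega_*=\frac{A+B}{(A-1)^2(B+1)^2}.$$
Up to terms odd under $A\leftrightarrow B$, which do not contribute, $A+B$ times the rational factor in (21) is
$$\begin{aligned}f_*={}&-\lambda^2\mu M_{32}+\left(2+\tfrac1\epsilon-4\epsilon+3\epsilon^2-\epsilon^3\right)M_{21}+\tfrac\lambda\epsilon\Omega_{11}+(\epsilon\lambda\mu-2\lambda+1)\Omega_{12}\\&-\epsilon\mu(2\lambda-1)\Omega_{13}-\lambda^3\Omega_{21}-\epsilon\lambda\mu\,\Omega_{22}-\epsilon^2\lambda\,\Omega_{23}+\lambda^3\Omega_* .\end{aligned}\tag{29}$$
Write $\{f\}$ for $c^{-1}\int d\tau\,m$ times the image of $f$ under (24). By definition $\{M_{32}\}=2{\cal V}/(2\lambda-1)$.

The term $M_{21}$ is the known two loop integral [2,16]
$$\int_{k,l}\frac1{k^2l^2(k-k_0)^2(l-k_0)^2((k-l)^2)^\lambda}=\frac{3\Gamma_\lambda\Gamma(\epsilon)}{\Gamma(2\lambda)}R_1\qquad(k_0^2=1).$$
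In coordinate space this gives $[\![R(A)R(B)/(AB)^2]\!]=3R_1/(\lambda\varrho)$, so that $J\equiv\{M_{21}\}=3R_1/(2\lambda-1)$. Dixon's theorem gives $c^{-1}\int d\tau\,\Phi_2/p=\sum_{j\ge1}R(j)/[j^2R(0)]=R_1/2$. Then (25) yields
$$\begin{aligned}\{\Omega_{11}\}&=-\frac2{\epsilon\lambda}, &\lambda\{\Omega_{21}\}&=\epsilon J+2R_1+\frac1{\epsilon^2}-\{\Omega_{11}\},\\ \{\Omega_{12}\}&=J+\frac3{\epsilon^2\lambda}, &\lambda\{\Omega_{22}\}&=J-\frac{2R_1}\epsilon-\frac3{\epsilon^3}-\{\Omega_{12}\},\\ \{\Omega_{13}\}&=-\frac{2R_1}{\epsilon\lambda}-\frac4{\epsilon^3\lambda}, &\lambda\{\Omega_{23}\}&=\lambda\{M_{32}\}+\frac{4R_1}{\epsilon^2}+\frac6{\epsilon^4}-\{\Omega_{13}\},\end{aligned}\tag{30}$$
and $\lambda^2\{\Omega_*\}=\epsilon R_1+\epsilon^2J$. We have omitted terms containing $\Phi_2$ and $\Phi_3$ at the cutoff, which cancel in $\{f_*\}$.

Expression (21) equals $2(2\lambda-1)\{f_*\}/\lambda-4(2\lambda-1)^2/(\epsilon\lambda)^2$, where the last term subtracts the residue at $\ell=0$, $A=1$. Thus
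$${\cal E}_7+{\cal E}_8+{\cal E}_{10}=-4(2-3\epsilon+2\epsilon^2){\cal V}+\left[\frac{6(1+\epsilon)}{\epsilon\lambda}+\frac{4(2\lambda-1)(1-5\epsilon+2\epsilon^2)}{\lambda^2}\right]R_1-\frac{4(2\lambda-1)(1+\epsilon)}{\epsilon\lambda}.\tag{31}$$

In (22) the $A$ integral is elementary. With $L=\ell+\lambda$ it gives $L^{-1}[12/L^4+4/L^2-4/(L^2-1)-8/(L^2-1)^2]$. The sum over $\ell$ follows from the beta integral
$$\sum_\ell\frac{(2\lambda)_\ell}{\ell!\,(L^2-v^2)}=\int_0^\infty d\tau\,m\,\frac{\sinh v\tau}{v}=\frac{\Gamma_\lambda^2\,\Gamma(\lambda-v)\Gamma(\lambda+v)}{2\varrho\,\Gamma(1-v)\Gamma(1+v)},$$
with the result
$${\cal E}_9=\frac{12R_1}\lambda+\frac4\lambda-\frac4\epsilon .\tag{32}$$

We can now solve (6). Put $\kappa=\eta_{\cal O}/2$ and $y=-\eta/[2r(-\eta/2)]$. The two equations become
$$\kappa=Zf(\kappa)\left[1+\rho_0(\kappa)\right]+F_0^{(3)},\qquad y=Zf(-\eta/2)\left[1+\rho_1(-\eta/2)\right]+F_0^{(3)}-E .$$
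On eliminating $Z$, the quantity $F_0^{(3)}$ drops out to this order. Our main result is
$$\boxed{\;\eta_c=\eta+2y+\left(\frac1\epsilon-\frac\epsilon\lambda\right)y\,(2y+\eta)+\frac{4y^2}\epsilon+2Cy^3+O\!\left(\frac1{N^4}\right)\;}\tag{33}$$
where
$$y=\frac{\lambda\eta\,(2\mu-\eta)}{2\left[2\lambda\epsilon+2\epsilon\chi-\lambda\eta-\chi(\eta+\chi)\right]},\tag{34}$$
$$\begin{aligned}C={}&\frac{18}{\epsilon^2}-\frac{18}\epsilon+\frac4{\lambda^2}-\frac{24}\lambda+\frac{18}{\mu^2}+\frac{34}\mu+16-2\epsilon-8\epsilon^2\\&+\left[\frac6\epsilon+32-47\epsilon+43\epsilon^2-15\epsilon^3-\frac{22}\mu+\frac8{\mu^2}\right]R_1\\&+\lambda^2\left[(8-9\epsilon-3\epsilon^2+\epsilon^3)\,{\cal W}-4\epsilon\,{\cal U}-4(2-3\epsilon+2\epsilon^2)\,{\cal V}\right].\end{aligned}\tag{35}$$
The third order graphs contribute $\lambda^2\sum{\cal E}$ to $C$. The part coming from (9) and (28) is
$$\frac{10}{\epsilon^2}+\frac4\epsilon+\frac4{\lambda^2}-\frac{24}\lambda+\frac{18}{\mu^2}+\frac{34}\mu-8+\left[2+23\epsilon-8\epsilon^2-\frac{22}\mu+\frac8{\mu^2}\right]R_1+\epsilon\lambda^2(7-8\epsilon){\cal W}.$$
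Equation (33) requires $\eta$ through $O(1/N^3)$ and $\chi=2-d+1/\nu-\eta$ through $O(1/N^2)$. Both are known for arbitrary $d$ [2,3]. Truncated at $O(1/N^2)$, it reproduces $\eta_{{\cal O},2}$ of [5].

The new order can be tested at both ends of the range of $d$. For small $\epsilon$,
$${\cal W}=6\zeta(3)+[12\zeta(3)+9\zeta(4)]\epsilon+O(\epsilon^2),\qquad {\cal U}=20\zeta(5)+O(\epsilon),\qquad {\cal V}=10\zeta(5)\epsilon+O(\epsilon^2),$$
so that
$$C=\frac{18}{\epsilon^2}-\frac{18}\epsilon+\frac{35}2+60\zeta(3)-\left[5+8\zeta(3)-90\zeta(4)+160\zeta(5)\right]\epsilon+O(\epsilon^2).$$
With the $\epsilon$ expansions of $\eta$ and $\nu$ [17], the coefficient of $1/N^3$ in $\eta_{\cal O}$ is
$$\begin{aligned}\eta_{{\cal O},3}={}&256\epsilon-1776\epsilon^2+[2600-960\zeta(3)]\epsilon^3\\&+[608+11072\zeta(3)-1440\zeta(4)+2560\zeta(5)]\epsilon^4+O(\epsilon^5).\end{aligned}\tag{36}$$
All eight coefficients agree with the perturbative result, which is $-\gamma_{\tilde{\cal E}}$ in eq. (41) of [9].

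For small $\lambda$,
$${\cal W}=\frac5{\lambda^4}+O\!\left(\frac1\lambda\right),\qquad {\cal V}=\frac7{2\lambda^4}+O\!\left(\frac1\lambda\right),\qquad -4\epsilon\lambda^2{\cal U}=\frac{22}{\lambda^2}-\frac{86}\lambda+18+O(\lambda),$$
which give $C=2/\lambda^2-18/\lambda+54+O(\lambda)$. With the three loop $\eta$ and $\nu$ of the nonlinear $\sigma$ model, (33) becomes $\Delta_T=2N\Delta/(N-1)$ through $O(\lambda^3)$ and $O(1/N^3)$. This is the required result, since through three loops the dimensions of traceless tensors are proportional to their quadratic Casimir [18].

We now specialize to three dimensions, where $R=1$, $\varrho=1$ and $R_1=\pi^2/3$. Then ${\cal V}=3\sum_\ell(\ell+\frac12)^{-4}=\pi^4/2$. The only contribution to ${\cal U}$ comes from the pinch of $A=0$ with $B=\epsilon$ at $\ell=0$, which gives ${\cal U}=8\pi^2$. Putting $p=\sinh^2v$ in (26), and writing $\theta(v)=\arctan\sinh v$,
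$${\cal W}=16\int_0^\infty\frac{dv}{\sinh v}\int_0^vdv'\,\tanh v'\,\left[v\,\theta(v')+v'\,\theta(v)\right]\approx87.40 .\tag{37}$$
The number comes from a hand quadrature. It matches $\frac83[24\beta(4)+\pi^2\beta(2)]$, where $\beta$ is the Dirichlet function, whose values also occur in six loop $\phi^6$ theory [19]. We have not proved this identity and do not use it. Altogether
$$C=\frac{143}3+\frac{451\pi^2}{216}-\frac{\pi^4}2+\frac{23}{32}{\cal W}.$$

With $\hat\eta=8/(3\pi^2N)$, the inputs [2,3], as collected in [20], are
$$\eta=\hat\eta-\frac83\hat\eta^2+\left[\frac{9\pi^2}2\ln2-\frac{797}{18}-\frac{61\pi^2}{24}-\frac{189}4\zeta(3)\right]\hat\eta^3,\qquad \chi=3\hat\eta+\frac{9\pi^2}2\hat\eta^2 .$$
Therefore
$$\begin{aligned}\eta_c&=\frac{32}{3\pi^2N}-\frac{512}{27\pi^4N^2}\\&\quad+\frac{512}{27\pi^6N^3}\left[\frac{621}{128}{\cal W}+18\pi^2\ln2-\frac{1513}{36}-\frac{2215\pi^2}{96}-189\zeta(3)-\frac{27\pi^4}8\right]+O\!\left(\frac1{N^4}\right)\\&\approx\frac{1.0808}N-\frac{0.1947}{N^2}-\frac{5.49}{N^3}.\end{aligned}\tag{38}$$

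Table 2 compares the truncated series, without resummation, with the values that saturate the numerical bootstrap bound in [20]. For $N=4$ to $10$ the new term removes most of the discrepancy. At $N=20$ it is small, and neither truncation reaches the value listed there.

| $N$ | $O(1/N^2)$ | $O(1/N^3)$ | Ref. [20] |
|---|---|---|---|
| 4 | 1.258 | 1.172 | $1.1864^{+0.0024}_{-0.0034}$ |
| 5 | 1.208 | 1.164 | $1.1568^{+0.009}_{-0.010}$ |
| 6 | 1.175 | 1.149 | $1.1401^{+0.0085}_{-0.0095}$ |
| 10 | 1.1061 | 1.1006 | $1.1003^{+0.000}_{-0.001}$ |
| 20 | 1.0536 | 1.0529 | $1.0687^{+0.000}_{-0.001}$ |

Table 2. Estimates of $\Delta_T=1+\eta_c$ in three dimensions.

To summarize, equations (33)–(35) give the dimension of the crossover operator to the same order in $1/N$ as that of the fundamental field, for every $2<d<4$. They fix the $1/N^3$ part of $\eta_c$ at every loop order about both two and four dimensions. The only ingredient still missing for $\phi_c$ at this order is the third order term of $\nu$.

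**References**

[1] K.G. Wilson & M.E. Fisher, Phys. Rev. Lett. **28** (1972), 240.

[2] A.N. Vasil'ev, Yu.M. Pis'mak & J.R. Honkonen, Theor. Math. Phys. **46** (1981), 104; **47** (1981), 465.

[3] A.N. Vasil'ev, Yu.M. Pis'mak & J.R. Honkonen, Theor. Math. Phys. **50** (1982), 127.

[4] S. Hikami & R. Abe, Prog. Theor. Phys. **52** (1974), 369; R. Oppermann, Phys. Lett. **A47** (1974), 383.

[5] J.A. Gracey, Phys. Rev. **E66** (2002), 027102.

[6] S.E. Derkachov & A.N. Manashov, Nucl. Phys. **B522** (1998), 301.

[7] A.N. Manashov, E.D. Skvortsov & M. Strohmaier, JHEP **08** (2017), 106.

[8] L.F. Alday, J. Henriksson & M. van Loon, arXiv:1907.02445.

[9] M. Kompaniets & K.J. Wiese, arXiv:1908.07502.

[10] S. Giombi & J. Hyman, arXiv:2011.11622; N.A. Dondi & G. Sberveglieri, arXiv:2409.06781.

[11] J. Henriksson, arXiv:2201.09520.

[12] J.A. Gracey, A.N. Manashov, S.-O. Moch & L.A. Shumilov, arXiv:2612.07420.

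[13] A.M. Polyakov, JETP Lett. **12** (1970), 381; A.A. Migdal, Phys. Lett. **B37** (1971), 386.

[14] O. Schnetz, Commun. Num. Theor. Phys. **4** (2010), 1.

[15] K.G. Chetyrkin, A.L. Kataev & F.V. Tkachov, Nucl. Phys. **B174** (1980), 345.

[16] A.V. Kotikov & S. Teber, arXiv:1805.05109.

[17] H. Kleinert, J. Neu, V. Schulte-Frohlinde, K.G. Chetyrkin & S.A. Larin, Phys. Lett. **B272** (1991), 39; **B319** (1993), 545.

[18] S. Hikami & E. Brézin, J. Phys. **A11** (1978), 1141; F. Wegner, Nucl. Phys. **B280** (1987), 193.

[19] I. Jack & H. Osborn, arXiv:2605.19810.

[20] F. Kos, D. Poland & D. Simmons-Duffin, JHEP **06** (2014), 091.
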